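\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\Imag}{\mathrm{Im}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Log}{\mathrm{Log}\,}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strong shock profiles for the Broadwell model]{Stability of shock profiles of arbitrary strength for the Broadwell model}
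\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Broadwell model of the Boltzmann equation is studied, together with the class of discrete kinetic systems driven by a single reversible binary collision. The subject is the stability of shock profiles, with no restriction on their amplitude. In one space dimension, every profile joining two positive equilibria is shown to be nonlinearly orbitally stable; for the Broadwell model this was known for weak shocks only. In several dimensions, planar profiles are shown to have no spectrum in the open right half-plane, and a threshold for the appearance of neutral transverse modes is found for the four-velocity model. The proofs use Kac's trick to reduce the resolvent system to one scalar equation, which is then solved by an explicit conjugation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect:intro}

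This paper concerns shock waves in a gas whose particles take finitely many velocities and interact through one reversible collision. If $f_j$ denotes the density of the particles with velocity $\mathbf{v}_j\in\R^d$, the balance between transport and collisions reads
\begin{equation}\label{model}
	\partial_t f_j+\mathbf{v}_j\cdot\nabla f_j=\nu_j\,Q(f),\qquad j=1,\dots,n,
\end{equation}
where $Q$ is the net rate of the collision and $\nu_j\neq0$ is the stoichiometric coefficient of the $j$-th species. We assume throughout that
\begin{equation}\label{hypA}
	\begin{gathered}
	Q\ \textrm{is a real polynomial of degree at most two},\\
	a_j(f):=-\nu_j\,\partial_{f_j}Q(f)>0\quad\textrm{for all } f\in(0,\infty)^n\textrm{ and all } j.
	\end{gathered}
\end{equation}
The second condition says that an excess of any species drives the collision in the direction that consumes it. It holds for reactions such as $A+B\rightleftharpoons C+D$ or $A+B\rightleftharpoons C$ under the law of mass action.

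The main example is the {\it Broadwell model} \cite{Broa64},
\begin{equation}\label{broadwell}
	\begin{gathered}
	\partial_tf_1+\partial_xf_1=Q,\qquad \partial_tf_2-\partial_xf_2=Q,\qquad \partial_tf_3=-\theta\,Q,\\
	Q=f_3^2-f_1f_2,
	\end{gathered}
\end{equation}
with $\theta>0$. The choice $\theta=1/2$ describes one-dimensional motions of Broadwell's six-velocity gas. The choice $\theta=1$ describes those of the {\it planar four-velocity model} (cf. \cite{Gati75}), for which $d=2$ and
\begin{equation}\label{planar}
	\begin{gathered}
	\mathbf{v}_1=-\mathbf{v}_2=(1,0),\qquad \mathbf{v}_3=-\mathbf{v}_4=(0,1),\\
	\nu=(1,1,-1,-1),\qquad Q=f_3f_4-f_1f_2.
	\end{gathered}
\end{equation}

We write points of $\R^d$ as $(x,x_\perp)\in\R\times\R^{d-1}$ and, accordingly, $\mathbf{v}_j=(v_j,\mathbf{w}_j)$. By a {\it shock profile} we mean a nonconstant $C^1$ solution of \eqref{model} of the form
\begin{equation}\label{wave}
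	f=F(x-st),\qquad F(\pm\infty)=F^\pm\in[0,\infty)^n,
\end{equation}
whose speed is noncharacteristic, that is, $c_j:=v_j-s\neq0$ for all $j$. Since the class \eqref{model} is invariant under rotations, the direction of propagation is arbitrary.

Broadwell introduced \eqref{broadwell} to describe the structure of a strong shock, and its profiles are explicit for every strength \cite{Broa64,Cafl79,Bern16}. Their stability has been established only for weak shocks. Kawashima and Matsumura \cite{KaMa85} treated perturbations of zero mass, and Caflisch and Liu \cite{CaLi88} allowed nonzero mass. Mascia and Zumbrun \cite{MaZu02,MaZu05} then showed, for general relaxation systems and profiles of any amplitude, that nonlinear stability follows from a spectral condition. This condition was verified for small amplitudes in \cite{PlZu04,MaZu09}, but to our knowledge it has remained open for strong Broadwell shocks. Our first result removes the restriction on the strength.

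\begin{theorem}\label{thm:nonlinear}
Assume \eqref{hypA}, let $d=1$, and let $v_1,\dots,v_n$ be distinct. Let $F$ be any shock profile with $F^\pm\in(0,\infty)^n$. Then there exist $\varepsilon,C>0$ such that, whenever
\begin{equation*}
	E_0:=|f_0-F|_{L^1}+|f_0-F|_{H^2}\leq\varepsilon,
\end{equation*}
the solution $f$ of \eqref{model} with initial datum $f_0$ is global and satisfies
\begin{equation}\label{decay}
	\begin{gathered}
	|f(\cdot,t)-F(\cdot-st-\delta(t))|_{L^p}\leq CE_0(1+t)^{-\frac12\left(1-\frac1p\right)},\qquad 2\leq p\leq\infty,\\
	|\delta(t)|\leq CE_0,\qquad |\dot\delta(t)|\leq CE_0(1+t)^{-1/2},
	\end{gathered}
\end{equation}
for all $t\geq0$ and some shift $\delta(t)$. In particular, every shock profile of the Broadwell model \eqref{broadwell} with positive end states is nonlinearly orbitally stable.
\end{theorem}

What we prove here is the spectral condition, together with the other hypotheses of \cite{MaZu05}. The passage from these to \eqref{decay} is the theorem of that paper, recalled as Theorem \ref{thm:MZ} below.

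Analytical stability results for strong shocks are available in a few other settings. They include relaxation systems with one conservation law, such as the scalar Jin--Xin model \cite{Hump03} and the Saint-Venant equations \cite{SYZ20,YaZu20}, and the isentropic Navier--Stokes equations \cite{VaYa16,HeHu20}. Very recently, sufficiently strong ideal-gas shock layers were shown to be spectrally stable \cite{Hump26}. All of these results are one-dimensional. In several dimensions, the theory for systems concerns weak shocks (see \cite{FrSz10,KwZu09,DeXu24}), while strong ones have been studied numerically \cite{HLZ17}. For the class \eqref{model}, our argument works in any dimension.

\begin{theorem}\label{thm:multid}
Assume \eqref{hypA}, let $d\geq1$, and let $F$ be any shock profile. Let $\cL$ be the linearization of \eqref{model} about $F$ in the frame moving with the wave, acting on $L^2(\R^d;\C^n)$. Then $\cL$ has no spectrum in $\{\Real\lambda>0\}$. Moreover, for every $\sigma>0$ there is $C_\sigma$ such that
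\begin{equation*}
	\sup_{\Real\lambda\geq\sigma}\|(\lambda-\cL)^{-1}\|\leq C_\sigma,
	\qquad \|e^{t\cL}\|\leq C_\sigma e^{\sigma t}\quad (t\geq0).
\end{equation*}
\end{theorem}

The end states may have vanishing components here, so the theorem also covers Broadwell's shock of infinite Mach number.

For $d\geq2$, eigenvalues may occur on the imaginary axis. Let $\cL_k$ denote the operator on $L^2(\R;\C^n)$ that $\cL$ induces on perturbations proportional to $e^{ik\cdot x_\perp}$. For shocks of the four-velocity gas moving along an axis we find an explicit threshold.

\begin{theorem}\label{thm:planar}
Let $F$ be a shock profile of \eqref{planar} with speed $s\in(0,1)$, positive end states and $F_3=F_4$, and let $k\neq0$.\par
{\rm (a)} If $(1-s)F_1^-<(1+s)F_2^-$, then $\cL_k$ has no eigenvalue with $\Real\lambda\geq0$.\par
{\rm (b)} If $(1-s)F_1^->(1+s)F_2^-$, then $\lambda=0$ is an eigenvalue of $\cL_k$, and it is the only one with $\Real\lambda\geq0$.\par
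\noindent Every profile with $s\leq1/\sqrt2$ falls under {\rm (a)}. For each $s>1/\sqrt2$, the sufficiently strong profiles fall under {\rm (b)}.
\end{theorem}

Thus fast and strong shocks admit, at the linear level, steady corrugations of every wavelength.

The method comes from the work of Lattanzio, Mascia, Plaza and Simeoni \cite{LMPS16} on bistable fronts of a reactive two-velocity system. They apply {\it Kac's trick} \cite{Kac74} to the spectral problem, which leaves a scalar ``one-field'' equation of second order. Multiplication by a weight puts that equation in a normal form, where the positivity of the damping excludes nonzero imaginary eigenvalues. A continuation argument and the Gearhart--Pr\"uss theorem complete their linear analysis.

We follow the same scheme with $n$ velocities. Kac's trick still applies, because the linearized collision operator has rank one. The one-field equation now has order $n$, so a weight in $x$ no longer simplifies it. However, its coefficients are affine in the logistic function. This makes it an {\it equation of smooth transition} in the sense of Cherskii \cite{Cher70,GaCh78}, which can be conjugated to a trivial one by a Fourier multiplier. The multiplier is built from the logarithm of a certain symbol, and the positivity of the rates $a_j$ is what provides that logarithm. The solution of such equations through a Carleman problem on a strip is due to Cherskii. The new points are that shock stability for \eqref{model} has this form, that the index vanishes at every amplitude, and that the resulting estimate is uniform in the frequencies.

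We do not treat nonlinear stability for $d\geq2$ or at infinite Mach number, nor the case of equality in Theorem \ref{thm:planar}. Transverse perturbations of the six-velocity gas involve two independent collisions and fall outside \eqref{model}.\\

\noindent\textbf{Plan of the paper.}
Section \ref{sect:profiles} describes the profiles. Section \ref{sect:spectral} is the core of the paper: it derives and solves the one-field equation, and then examines the open right half-plane and the imaginary axis in turn. Theorems \ref{thm:multid} and \ref{thm:nonlinear} are deduced in Section \ref{sect:nonlinear}. Section \ref{sect:planar} contains the proof of Theorem \ref{thm:planar}.\\

\noindent\textbf{Notations.}
In the linear analysis, vectors and matrices are set in boldface and operators in calligraphic letters. We put $\one=(1,\dots,1)^\top$ and $\ba\cdot\bg=\sum_j a_jg_j$. The Fourier transform is $\hat u(\xi)=\int_\R e^{-i\xi x}u(x)\,dx$. Norms of functions are written $|\cdot|_{L^2}$, $|\cdot|_{H^1}$, and so on, and $\|\cdot\|$ is the operator norm. The principal logarithm is denoted by $\Log$. The logistic function is
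\begin{equation*}
	Y(x):=\frac{e^x}{1+e^x}.
\end{equation*}

\section{Shock profiles}\label{sect:profiles}

The material of this section is classical for the Broadwell model \cite{Broa64,Cafl79,Bern16}. We give it in the form needed later.

\subsection{Structure of the wave}
Inserting \eqref{wave} into \eqref{model} gives the profile equations
\begin{equation}\label{profileq}
	c_jF_j'=\nu_jQ(F),\qquad j=1,\dots,n.
\end{equation}
Set $a_j^\pm:=a_j(F^\pm)$. By \eqref{hypA} and continuity, $a_j^\pm\geq0$.

\begin{proposition}\label{prop:profile}
For every shock profile there exist $\rho\neq0$ and $\kappa>0$ such that, up to a translation,
\begin{equation}\label{logistic}
	F(x)=F^-+Y(\kappa x)(F^+-F^-),\qquad F_j^+-F_j^-=\rho\,\nu_j/c_j.
\end{equation}
Moreover,
\begin{equation}\label{rates}
	\sum_j\frac{a_j^-}{c_j}=-\kappa,\qquad \sum_j\frac{a_j^+}{c_j}=\kappa.
\end{equation}
\end{proposition}

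\begin{proof}
By \eqref{profileq}, $c_jF_j'/\nu_j$ does not depend on $j$. Hence $F_j=F_j^-+\zeta\,\nu_j/c_j$ for a scalar function $\zeta$, which solves
\begin{equation}\label{scalarode}
	\zeta'=P(\zeta):=Q\bigl((F_j^-+\zeta\,\nu_j/c_j)_j\bigr).
\end{equation}
Being nonconstant, $\zeta$ is strictly monotone. It goes from $0$ to some $\rho\neq0$, and both limits are zeros of $P$. Since $P$ has degree at most two, $P(\zeta)=\kappa\zeta(1-\zeta/\rho)$, and the direction of motion forces $\kappa>0$. This gives \eqref{logistic}. Finally $P'=-\sum_j a_j/c_j$, while $P'(0)=\kappa$ and $P'(\rho)=-\kappa$.
\end{proof}

Dilating space and time by $\kappa$ replaces $Q$ by $Q/\kappa$ and preserves \eqref{hypA}. From Section \ref{sect:spectral} on, we therefore assume $\kappa=1$.

\begin{remark}
In the setting of Theorem \ref{thm:nonlinear}, the condition $c_j\neq0$ is automatic. If $c_l=0$, then $Q(F)\equiv0$ by \eqref{profileq}, so $F_j$ is constant for $j\neq l$. Since $Q$ is a nonconstant polynomial in $f_l$ when the other variables are fixed and positive, $F_l$ is constant too.
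\end{remark}

\subsection{The Broadwell family}\label{subsec:family}
For \eqref{broadwell} we have $(c_1,c_2,c_3)=(1-s,-1-s,-s)$. By \eqref{rates} the $c_j$ cannot all have the same sign, so $|s|<1$. By reflection we may take $0<s<1$.

Positive equilibria have the form $F_2\,(r^2,1,r)$ with $r>0$. The difference of two states is parallel to $(\nu_j/c_j)_j$ exactly when they share the values of
\begin{equation*}
	(1-s)F_1+(1+s)F_2\qquad\textrm{and}\qquad \theta^{-1}sF_3+(1+s)F_2.
\end{equation*}
Let $\Lambda>0$ be the quotient of the first quantity by the second. Then the numbers $r_\pm=F_3^\pm/F_2^\pm$ are the two distinct roots of
\begin{equation}\label{quadratic}
	(1-s)r^2-\Lambda\theta^{-1}s\,r+(1+s)(1-\Lambda)=0.
\end{equation}
This equation has two distinct positive roots exactly when $\Lambda_0<\Lambda<1$, where $\Lambda_0\in(0,1)$ is the zero of its discriminant.

Conversely, each such $\Lambda$ gives a pair of equilibria with the above property, unique up to a common factor. The polynomial $P$ in \eqref{scalarode} has leading coefficient $\theta^2/s^2+1/(1-s^2)>0$. Hence the pair is connected by a profile, along which $Q<0$, so that $F_3$ decreases and $F_2$ increases. Reading off the sum of the roots of \eqref{quadratic}, we obtain
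\begin{equation}\label{rbound}
	0<r_+<r_-<\frac{s}{\theta(1-s)}.
\end{equation}
The limit $\Lambda\to\Lambda_0$ is that of weak shocks. The limit $\Lambda\to1$ is that of strong shocks: here $r_+\to0$ and $r_-\to s/(\theta(1-s))$. For $\Lambda=1$ the state ahead of the wave is a single beam, and one obtains the shock of infinite Mach number.

\section{Linearization and spectral stability}\label{sect:spectral}

\subsection{The spectral problem}
We pass to the frame moving with the wave, still calling $x$ the normal coordinate, and write $f_j=F_j+\nu_jg_j$. The linearized equations are $\partial_t\bg=\cL\bg$, where
\begin{equation*}
	(\cL\bg)_j=-c_j\partial_xg_j-\mathbf{w}_j\cdot\nabla_{\perp}g_j-\ba(x)\cdot\bg,
	\qquad \ba(x):=\bigl(a_j(F(x))\bigr)_j.
\end{equation*}
The domain consists of those $\bg\in L^2(\R^d;\C^n)$ for which the transport term of each component lies in $L^2$. As a bounded perturbation of the generator of a group of translations, $\cL$ generates a $C_0$-group. The same is true of its Fourier transforms in $x_\perp$,
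\begin{equation*}
	(\cL_k\bg)_j=-c_jg_j'-i(k\cdot\mathbf{w}_j)g_j-\ba(x)\cdot\bg,\qquad k\in\R^{d-1},
\end{equation*}
which have domain $H^1(\R;\C^n)$. For $d=1$ we read $\cL_k=\cL$.

Each $a_j$ is an affine function of $f$. Thus \eqref{logistic} gives
\begin{equation}\label{affine}
	\ba(x)=\ba^+-(1-Y(x))\,[\ba],\qquad [\ba]:=\ba^+-\ba^-.
\end{equation}

Fix $k$, and $\lambda$ with $\Real\lambda\geq0$. For $\xi\in\R$ define
\begin{equation*}
	d_j(\xi):=\lambda+i(c_j\xi+k\cdot\mathbf{w}_j),\qquad
	m_\pm(\xi):=1+\sum_j\frac{a_j^\pm}{d_j(\xi)}.
\end{equation*}
The symbols of $\lambda-\cL_k$ at the two end states are
\begin{equation*}
	\bM_\pm(\xi):=\diag(d_j(\xi))+\one\,(\ba^\pm)^\top,\qquad \det\bM_\pm=m_\pm\prod_jd_j.
\end{equation*}
Since $a_j^\pm\geq0$ and $\Real d_j\geq0$, we have the basic inequality
\begin{equation}\label{positive}
	\Real m_\pm(\xi)\geq1
\end{equation}
at every $\xi$ where no $d_j$ vanishes. This excludes at most $n$ points, and none if $\Real\lambda>0$. At all other points $\bM_+$ is invertible, with
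\begin{equation}\label{inverse}
	(\bM_+^{-1}\bp)_j=\frac{p_j}{d_j}-\frac{1}{d_jm_+}\sum_l\frac{a_l^+p_l}{d_l},
	\qquad\textrm{so that}\quad (\bM_+^{-1}\one)_j=\frac1{d_jm_+}.
\end{equation}

\subsection{Reduction to a one-field equation}
All the components of $\bg$ can be recovered from one scalar unknown.

\begin{proposition}\label{prop:kac}
Let $\Real\lambda\geq0$, $\bg\in H^1(\R;\C^n)$ and $\bp=(\lambda-\cL_k)\bg$. Set
\begin{equation*}
	\psi:=(1-Y)\,[\ba]\cdot\bg,\qquad G:=m_-/m_+.
\end{equation*}
Then $\psi$ and $e^x\psi$ belong to $L^2(\R)$ and, for almost every $\xi$,
\begin{align}
	\hat\bg&=\bM_+^{-1}\bigl(\hat\bp+\hat\psi\,\one\bigr),\label{recover}\\
	\widehat{e^x\psi}+G\,\hat\psi&=[\ba]\cdot\bM_+^{-1}\hat\bp.\label{onefield}
\end{align}
\end{proposition}

\begin{proof}
Since $1-Y=(1+e^x)^{-1}$, we have $(1+e^x)\psi=[\ba]\cdot\bg\in L^2$. By \eqref{affine}, the resolvent equation reads $\bM_+\hat\bg=\hat\bp+\hat\psi\,\one$, which is \eqref{recover}. Take the product of \eqref{recover} with $[\ba]$. The left side becomes $\hat\psi+\widehat{e^x\psi}$, while \eqref{inverse} gives
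\begin{equation*}
	[\ba]\cdot\bM_+^{-1}\one=\frac{m_+-m_-}{m_+}=1-G.
\end{equation*}
This proves \eqref{onefield}.
\end{proof}

\begin{remark}
The relation with Kac's trick is clearest in differential form. Regard $d_j$ as the operator $\lambda+ik\cdot\mathbf{w}_j+c_j\partial_x$, and put $g_j=\bigl(\prod_{l\neq j}d_l\bigr)u$. Then each of the $n$ eigenvalue equations becomes
\begin{equation*}
	(\det\bM_-)\,u+e^x(\det\bM_+)\,u=0.
\end{equation*}
This is a generalized hypergeometric equation of order $n$ in the variable $-e^x$. We use \eqref{onefield} instead, since it leads directly to uniform estimates.
\end{remark}

\subsection{Solution of the one-field equation}
The next lemma is a quantitative form of the case of index zero in Cherskii's theory \cite{Cher70,GaCh78}. We include a full proof, because the dependence of the constant on the symbol is essential for us.

\begin{lemma}\label{lem:carleman}
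Let $G=e^\ell$ with $\ell\in H^1(\R;\C)$, and let $N\geq\sqrt2\,|\ell|_{H^1}$. Suppose that $\psi$, $e^x\psi$ and $\chi$ belong to $L^2(\R)$, and that
\begin{equation}\label{smooth}
	\widehat{e^x\psi}+G\,\hat\psi=\hat\chi.
\end{equation}
Then
\begin{equation*}
	|\psi|_{L^2}\leq e^N\bigl(1+K(N)\bigr)|\chi|_{L^2},\qquad
	K(N):=\int_0^\infty\frac{e^{N\sqrt u}-1}{\sinh\pi u}\,du<\infty.
\end{equation*}
\end{lemma}

\begin{proof}
Let $S:=\{z=\xi+i\beta:\ \xi\in\R,\ 0\leq\beta\leq1\}$.

1. {\it The multiplier.} Write $\ell=\hat\gamma$. Then $2\pi\int(1+x^2)|\gamma|^2\,dx=|\ell|_{H^1}^2$, and the Cauchy--Schwarz inequality gives $|\ell|_{L^\infty}\leq|\gamma|_{L^1}\leq N$. Define
\begin{equation*}
	h(z):=\int_\R\frac{e^{-izx}-1}{e^x-1}\,\gamma(x)\,dx,\qquad z\in S.
\end{equation*}
The fraction is bounded in $x$, locally uniformly for $z\in S$. Hence $h$ is continuous on $S$ and holomorphic in its interior. Directly from the definition,
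\begin{equation}\label{jump}
	h(\xi+i)-h(\xi)=\ell(\xi),\qquad\xi\in\R.
\end{equation}
For $0<\beta<1$, the function $h'(\cdot+i\beta)$ is the Fourier transform of $-ixe^{\beta x}\gamma/(e^x-1)$. Since $|x|e^{\beta x}\leq(1+|x|)\,|e^x-1|$, Plancherel's theorem yields $|h'(\cdot+i\beta)|_{L^2}\leq N$. Therefore
\begin{equation}\label{holder}
	|h(\xi+i\beta)-h(\eta+i\beta)|\leq N|\xi-\eta|^{1/2},\qquad \xi,\eta\in\R,
\end{equation}
and by continuity this holds for $0\leq\beta\leq1$. Also $|h(i\beta)|\leq|\gamma|_{L^1}$, because $|e^{\beta x}-1|\leq|e^x-1|$. Thus
\begin{equation}\label{growth}
	|h(\xi+i\beta)|\leq N+N|\xi|^{1/2}\qquad\textrm{on } S.
\end{equation}

2. {\it A representation formula.} Let $Z(\xi+i\beta):=\widehat{e^{\beta x}\psi}(\xi)$. The map $\beta\mapsto Z(\cdot+i\beta)$ is continuous from $[0,1]$ to $L^2$. For $\epsilon\leq\beta\leq1-\epsilon$ we have $e^{\beta x}\leq e^{-\epsilon|x|}(1+e^x)$. Hence $Z$ is holomorphic in the interior of $S$, and bounded on each strip $\epsilon\leq\Imag z\leq1-\epsilon$.

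Equation \eqref{smooth} says that $Z(\xi+i)+G(\xi)Z(\xi)=\hat\chi(\xi)$. Set $\Phi:=e^{-h}Z$, and define $\chi_0\in L^2$ by $\hat\chi_0=\hat\chi/G$. By \eqref{jump},
\begin{equation*}
	\Phi(\xi+i)+\Phi(\xi)=e^{-h(\xi)}\hat\chi_0(\xi).
\end{equation*}

Fix $z$ in the interior of $S$. The function $\eta\mapsto\pi/\sinh\pi(\eta-z)$ changes sign under $\eta\mapsto\eta+i$. Its only pole in $S$ is $\eta=z$, with residue one. It decays like $e^{-\pi|\Real\eta|}$, which dominates the growth of $e^{-h}$ allowed by \eqref{growth}. We may therefore apply the residue theorem to its product with $\Phi$ on the strip $\epsilon\leq\Imag\eta\leq1-\epsilon$. As $\epsilon\to0$, the two horizontal integrals converge, because both $Z$ and the factor multiplying it converge in $L^2$. We obtain
\begin{equation}\label{cauchy}
	e^{-h(z)}Z(z)=\frac1{2i}\int_\R\frac{e^{-h(\eta)}\hat\chi_0(\eta)}{\sinh\pi(\eta-z)}\,d\eta.
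\end{equation}

3. {\it The estimate.} Let $z=\xi+i\beta$ with $0<\beta<1$. Multiplying \eqref{cauchy} by $e^{h(\xi)}$ gives
\begin{equation*}
	e^{h(\xi)-h(\xi+i\beta)}Z(\xi+i\beta)=I_\beta(\xi)+J_\beta(\xi),
\end{equation*}
where
\begin{equation*}
	I_\beta(\xi):=\frac1{2i}\int_\R\frac{\hat\chi_0(\eta)}{\sinh\pi(\eta-z)}\,d\eta,\qquad
	J_\beta(\xi):=\frac1{2i}\int_\R\frac{e^{h(\xi)-h(\eta)}-1}{\sinh\pi(\eta-z)}\,\hat\chi_0(\eta)\,d\eta.
\end{equation*}
The function $(1+e^x)^{-1}\chi_0$ solves \eqref{smooth} with $\ell=0$ and right side $\hat\chi_0$. Applied to this solution, \eqref{cauchy} shows that $I_\beta$ is the Fourier transform of $e^{\beta x}(1+e^x)^{-1}\chi_0$. Hence $|I_\beta|_{L^2}\leq|\hat\chi_0|_{L^2}$.

For the second term we use \eqref{holder} and $|\sinh\pi(\eta-z)|\geq|\sinh\pi(\eta-\xi)|$. Young's convolution inequality then gives $|J_\beta|_{L^2}\leq K(N)|\hat\chi_0|_{L^2}$.

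Finally, let $\beta\to0$ along a sequence for which $Z(\cdot+i\beta)\to\hat\psi$ almost everywhere. By the continuity of $h$ and Fatou's lemma,
\begin{equation*}
	|\hat\psi|_{L^2}\leq\bigl(1+K(N)\bigr)|\hat\chi_0|_{L^2}\leq e^N\bigl(1+K(N)\bigr)|\hat\chi|_{L^2}.\qedhere
\end{equation*}
\end{proof}

\subsection{Resolvent estimates}
In the open right half-plane, \eqref{positive} provides the logarithm required by Lemma \ref{lem:carleman}.

\begin{proposition}\label{prop:resolvent}
For every $\sigma>0$ there is $C_\sigma$ such that
\begin{equation}\label{apriori}
	|\bg|_{L^2}\leq C_\sigma|(\lambda-\cL_k)\bg|_{L^2}
\end{equation}
for all $\Real\lambda\geq\sigma$, all $k\in\R^{d-1}$ and all $\bg\in H^1(\R;\C^n)$.
\end{proposition}

\begin{proof}
Since $|d_j|\geq\sigma$ and $|m_+|\geq1$, formula \eqref{inverse} bounds $\bM_+^{-1}$ uniformly in $\xi$, $\lambda$ and $k$.

By \eqref{positive}, the function $\ell:=\Log m_--\Log m_+$ is smooth, and $G=e^\ell$. The derivative of $\Log$ has modulus at most one on the convex set $\{\Real z\geq1\}$. Hence
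\begin{equation*}
	|\Log m_\pm|\leq|m_\pm-1|\leq\sum_j\frac{a_j^\pm}{|d_j|},\qquad
	|(\Log m_\pm)'|\leq|m_\pm'|\leq\frac1\sigma\sum_j\frac{a_j^\pm|c_j|}{|d_j|}.
\end{equation*}
Moreover,
\begin{equation*}
	\int_\R\frac{d\xi}{|d_j(\xi)|^2}=\frac{\pi}{|c_j|\,\Real\lambda}\leq\frac{\pi}{|c_j|\,\sigma}.
\end{equation*}
Thus $|\ell|_{H^1}$ is bounded in terms of $\sigma$ and the profile alone.

Let $\bp=(\lambda-\cL_k)\bg$. Lemma \ref{lem:carleman}, applied to \eqref{onefield}, gives $|\psi|_{L^2}\leq C|\bp|_{L^2}$ with $C$ independent of $\lambda$ and $k$. Then \eqref{recover} gives \eqref{apriori}.
\end{proof}

We pass from a priori estimates to invertibility by continuation in $\lambda$, using the following standard fact.

\begin{lemma}\label{lem:continuation}
Let $\mathcal T$ be a closed operator and let $\lambda_0$ lie in the closure of its resolvent set. If $|\bg|\leq C|(\lambda_0-\mathcal T)\bg|$ on the domain of $\mathcal T$, then $\lambda_0$ belongs to the resolvent set.
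\end{lemma}

\begin{proof}
The same inequality holds with constant $2C$ for $|\lambda-\lambda_0|\leq1/(2C)$. Choose $\lambda$ in the resolvent set with $|\lambda-\lambda_0|<1/(2C)$. Then $\|(\lambda-\mathcal T)^{-1}\|\leq2C$, and the Neumann series for $(\lambda_0-\mathcal T)^{-1}$ converges.
\end{proof}

\begin{corollary}\label{cor:open}
For every $k$, the half-plane $\{\Real\lambda>0\}$ lies in the resolvent set of $\cL_k$.
\end{corollary}

\begin{proof}
The part of the resolvent set in this half-plane is open. It is nonempty because $\cL_k$ generates a group, and it is relatively closed by Proposition \ref{prop:resolvent} and Lemma \ref{lem:continuation}.
\end{proof}

\subsection{The imaginary axis}
Let $\lambda=i\omega$ with $\omega\in\R$. Then
\begin{equation*}
	d_j(\xi)=ic_j(\xi-\xi_j),\qquad \xi_j:=-\frac{\omega+k\cdot\mathbf{w}_j}{c_j}.
\end{equation*}
Partition $\{1,\dots,n\}$ into {\it resonance classes} $J$ according to the value of $\xi_j$, and call $\xi_J$ the common value on $J$. With $R_J^\pm:=\sum_{j\in J}a_j^\pm/c_j$, we have
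\begin{equation}\label{poles}
	m_\pm(\xi)=1-i\sum_J\frac{R_J^\pm}{\xi-\xi_J}.
\end{equation}

\begin{proposition}\label{prop:axis}
Suppose that $R_J^-R_J^+>0$ for every resonance class $J$. Then $i\omega$ is not an eigenvalue of $\cL_k$. If, in addition, every class has a single element, then $i\omega$ belongs to the resolvent set of $\cL_k$.
\end{proposition}

\begin{proof}
1. Away from the points $\xi_J$ we have $\Real m_\pm=1$, and we again set $\ell:=\Log m_--\Log m_+$. Let $\xi\to\xi_J$ from one side. Since $R_J^-$ and $R_J^+$ have the same sign, \eqref{poles} shows that the arguments of $m_-$ and $m_+$ tend to the same limit, either $\pi/2$ or $-\pi/2$. Hence $\ell(\xi)\to\log(R_J^-/R_J^+)$ from both sides.

Thus $\ell$ extends to a continuous logarithm of the rational function $G$, which has no real zeros or poles. It follows that $\ell$ is smooth. As $|\xi|\to\infty$, we have $\ell=O(|\xi|^{-1})$ and $\ell'=O(|\xi|^{-2})$. Therefore $\ell\in H^1$.

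2. If $(i\omega-\cL_k)\bg=0$, then \eqref{onefield} and Lemma \ref{lem:carleman} give $\psi=0$. By \eqref{recover}, $\bg=0$.

3. Suppose that the $\xi_j$ are distinct. Then every pole of $m_+$ cancels a simple zero of $\prod_jd_j$, so $\det\bM_+$ is a polynomial of degree $n$ without real zeros. By Cramer's rule, $\bM_+^{-1}$ is bounded on $\R$. Now \eqref{onefield}, Lemma \ref{lem:carleman} and \eqref{recover} give $|\bg|_{L^2}\leq C|(i\omega-\cL_k)\bg|_{L^2}$. Corollary \ref{cor:open} and Lemma \ref{lem:continuation} conclude the proof.
\end{proof}

\begin{theorem}[Spectral stability]\label{thm:spectral}
Under the hypotheses of Theorem \ref{thm:nonlinear}, the only point of the spectrum of $\cL$ with $\Real\lambda\geq0$ is $\lambda=0$. The kernel of $\cL$ is spanned by the translation mode $(Y'/c_j)_j$.
\end{theorem}

\begin{proof}
The open half-plane is covered by Corollary \ref{cor:open}. For $\omega\neq0$, the numbers $\xi_j=-\omega/c_j$ are distinct, and $R_{\{j\}}^-R_{\{j\}}^+=a_j^-a_j^+/c_j^2>0$. Hence Proposition \ref{prop:axis} applies.

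If $\cL\bg=0$ with $\bg\in H^1$, then $c_jg_j'$ is independent of $j$. Since $\bg$ vanishes at infinity, $c_jg_j=\zeta$ for a single function $\zeta$. It solves the scalar equation $\zeta'=-\bigl(\sum_ja_j(x)/c_j\bigr)\zeta$. By \eqref{rates} and \eqref{affine}, this is $\zeta'=(1-2Y)\zeta$, whose solutions are the multiples of $Y'$.
\end{proof}

\section{Semigroup bounds and nonlinear stability}\label{sect:nonlinear}

\subsection{Growth of the semigroup}
We use the Gearhart--Pr\"uss theorem in the following form \cite[Theorem V.1.11]{EnNa00}. A $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded on $\{\Real\lambda>0\}$.

\begin{proof}[Proof of Theorem \ref{thm:multid}]
Let $\bg$ be in the domain of $\cL$. Since $c_j\neq0$, its Fourier transform in $x_\perp$ belongs to $H^1(\R;\C^n)$ for almost every $k$. Squaring \eqref{apriori} and integrating in $k$, we find
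\begin{equation*}
	|\bg|_{L^2(\R^d)}\leq C_\sigma|(\lambda-\cL)\bg|_{L^2(\R^d)},\qquad\Real\lambda\geq\sigma.
\end{equation*}
The argument of Corollary \ref{cor:open} shows that $\{\Real\lambda>0\}$ lies in the resolvent set of $\cL$, and the resolvent bound follows. The Gearhart--Pr\"uss theorem applied to $\cL-\sigma$ gives the bound on $e^{t\cL}$, after enlarging $C_\sigma$.
\end{proof}

\subsection{The equilibrium shock}
For the rest of this section we are in the setting of Theorem \ref{thm:nonlinear}, and we label the velocities so that $c_1<\dots<c_n$. In the variables $f_j/\nu_j$, the source term of \eqref{model} is $Q\,\one$. The conserved quantities are thus the coordinates of the quotient $\R^n/\R\one$.

The {\it equilibrium system} consists of the $n-1$ conservation laws, closed by the relation $Q=0$. Its linearization at $F^\pm$ is
\begin{equation*}
	\partial_t\bg+\diag(c_j)\,\partial_x\bg\in\R\one,\qquad\ba^\pm\cdot\bg=0.
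\end{equation*}
For $\mu\notin\{c_1,\dots,c_n\}$, put $\br(\mu):=\bigl((c_j-\mu)^{-1}\bigr)_j$. Then $(\diag(c_j)-\mu)\br(\mu)=\one$. Hence every root of $\ba^\pm\cdot\br(\mu)=0$ is a characteristic speed of the equilibrium system, with eigenvector $\br(\mu)$.

\begin{lemma}\label{lem:lax}
The equilibrium system has $n-1$ simple characteristic speeds $\mu_j^\pm\in(c_j,c_{j+1})$ at $F^\pm$. There is an index $l$ such that
\begin{equation}\label{lax}
	c_l<\mu_l^+<0<\mu_l^-<c_{l+1}.
\end{equation}
Moreover, the $n-1$ vectors
\begin{equation*}
	\br(\mu_1^-),\dots,\br(\mu_{l-1}^-),\quad \bigl((F_j^+-F_j^-)/\nu_j\bigr)_j,\quad \br(\mu_{l+1}^+),\dots,\br(\mu_{n-1}^+)
\end{equation*}
are linearly independent modulo $\one$.
\end{lemma}

\begin{proof}
Since $a_j^\pm>0$, the function $\mu\mapsto\ba^\pm\cdot\br(\mu)$ increases from $-\infty$ to $+\infty$ on each interval $(c_j,c_{j+1})$. This accounts for all $n-1$ speeds. By \eqref{rates}, its value at $\mu=0$ is $\pm1$. In particular the $c_j$ take both signs, so $c_l<0<c_{l+1}$ for some $l$, and \eqref{lax} follows from monotonicity.

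By \eqref{logistic}, the jump vector is $\rho\,\br(0)$. Up to a nonzero factor, the listed vectors are therefore $\br(\mu_1),\dots,\br(\mu_{n-1})$ with $\mu_j\in(c_j,c_{j+1})$, and these points are distinct. Suppose that $\alpha_0\one+\sum_j\alpha_j\br(\mu_j)=0$. Then the rational function
\begin{equation*}
	c\mapsto\alpha_0+\sum_{j=1}^{n-1}\frac{\alpha_j}{c-\mu_j}
\end{equation*}
vanishes at the $n$ points $c_1,\dots,c_n$. Its numerator has degree at most $n-1$, so it vanishes identically, and all the coefficients are zero.
\end{proof}

\subsection{Nonlinear stability}
We state the main theorem of \cite{MaZu05} (see also \cite{MaZu02}) in the special case of a semilinear system with one relaxing variable.

\begin{theorem}[Mascia and Zumbrun]\label{thm:MZ}
Consider the system $\bu_t+\bA\bu_x=\bq(\bu)$ on an open convex subset of $\R^n$. Here $\bA$ is constant, $\bq=(0,\dots,0,q_n)^\top$ is smooth, and $\partial q_n/\partial u_n<0$. Let $U$ be a smooth stationary profile in this set, joining two equilibria $U^\pm$ of the set. Assume the following.\par
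{\bf H1.} The eigenvalues of $\bA$ are real, simple and nonzero. There is a smooth, symmetric, positive definite matrix $\bA_0(\bu)$ such that $\bA_0\bA$ is symmetric and $\bA_0\,d\bq$ is symmetric and negative semidefinite. No eigenvector of $\bA$ lies in the kernel of $d\bq(U^\pm)$.\par
{\bf H2.} The characteristic speeds of the equilibrium system at $U^\pm$ are real, simple and nonzero, and $(U^-,U^+)$ is a Lax shock of that system.\par
{\bf H3.} The jump of the conserved variables, together with the eigenvectors of the negative speeds at $U^-$ and of the positive speeds at $U^+$, forms a basis of $\R^{n-1}$.\par
{\bf H4.} The profile is a transversal connection of the profile equation, unique up to translation.\par
{\bf H5.} The linearization about $U$ has no $L^2$ spectrum in $\{\Real\lambda\geq0\}$ other than $\lambda=0$.\par
\noindent Then every initial datum sufficiently close to $U$ in $L^1\cap H^2$ gives a global solution, which satisfies \eqref{decay} with $F=U$ and $s=0$.
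\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
Work in the moving frame, on the set $f\in(0,\infty)^n$. By \eqref{logistic}, this set contains the profile. In the variables
\begin{equation*}
	u_j=\frac{f_j}{\nu_j}-\frac{f_n}{\nu_n}\quad(j<n),\qquad u_n=\frac{f_n}{\nu_n},
\end{equation*}
system \eqref{model} has the required form, with $q_n=Q$ and $\partial q_n/\partial u_n=-\sum_ja_j<0$.

Hypothesis {\bf H1} is invariant under linear changes of variables, so we check it in the variables $f_j/\nu_j$. There $\bA=\diag(c_j)$ and $d\bq=-\one\,\ba^\top$. The matrix $\bA_0=\diag(a_j)$ makes $\bA_0\bA$ diagonal and gives $\bA_0\,d\bq=-\ba\,\ba^\top$. The eigenvectors of $\bA$ are the coordinate vectors, and none of them is annihilated by $d\bq$, because $a_j>0$.

Hypotheses {\bf H2} and {\bf H3} are the content of Lemma \ref{lem:lax}. The profile equation reduces to the scalar equation \eqref{scalarode}, for which $F^-$ is a nondegenerate repeller and $F^+$ a nondegenerate attractor. This gives {\bf H4}. Finally, {\bf H5} is Theorem \ref{thm:spectral}. The conclusion now follows from Theorem \ref{thm:MZ}.
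\end{proof}

\section{Transverse modes of the four-velocity model}\label{sect:planar}

The profiles in Theorem \ref{thm:planar} are those of Subsection \ref{subsec:family} with $\theta=1$. For them,
\begin{equation*}
	(c_j)_j=(1-s,\,-1-s,\,-s,\,-s),\qquad \ba^\pm=b_\pm\,(1,\,r_\pm^2,\,r_\pm,\,r_\pm)^\top,
\end{equation*}
where $b_\pm=F_2^\pm/\kappa>0$ and $r_\pm^2=F_1^\pm/F_2^\pm$. By Corollary \ref{cor:open}, only $\lambda=i\omega$ has to be examined.

\begin{proof}[Proof of Theorem \ref{thm:planar}]
1. {\it Resonance classes.} We have
\begin{equation*}
	\xi_1=-\frac{\omega}{1-s},\qquad\xi_2=\frac{\omega}{1+s},\qquad
	\xi_3=\frac{\omega+k}{s},\qquad\xi_4=\frac{\omega-k}{s}.
\end{equation*}
Since $k\neq0$, we have $\xi_3\neq\xi_4$. Also, $\xi_1=\xi_2$ only for $\omega=0$.

Suppose that $\omega\neq0$. Then each class is a singleton or one of $\{1,3\}$, $\{1,4\}$, $\{2,3\}$, $\{2,4\}$. If all the $c_j$ in a class have the same sign, then $R_J^-R_J^+>0$. For the two remaining classes, \eqref{rbound} gives
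\begin{equation*}
	R_{\{1,3\}}^\pm=R_{\{1,4\}}^\pm=b_\pm\Bigl(\frac1{1-s}-\frac{r_\pm}{s}\Bigr)>0.
\end{equation*}
By Proposition \ref{prop:axis}, $i\omega$ is not an eigenvalue.

2. {\it The case $\omega=0$.} The classes are now $\{1,2\}$, $\{3\}$ and $\{4\}$. Put
\begin{equation*}
	R^\pm:=R_{\{1,2\}}^\pm=b_\pm\Bigl(\frac1{1-s}-\frac{r_\pm^2}{1+s}\Bigr).
\end{equation*}
By \eqref{rates}, $R^+=1+2b_+r_+/s>0$. The number $R^-$ has the sign of $(1+s)F_2^--(1-s)F_1^-$. If it is positive, Proposition \ref{prop:axis} applies once more, and (a) is proved.

3. {\it The neutral mode.} Let $R^-<0$. We seek a solution of $\cL_k\bg=0$ with $g_1=\zeta/c_1$ and $g_2=\zeta/c_2$. The equations reduce to
\begin{equation}\label{reduced}
	\zeta'=-sg_3'+ikg_3=-sg_4'-ikg_4=-R(x)\zeta-a_3(x)(g_3+g_4),
\end{equation}
where $R(x)=a_1(x)/c_1+a_2(x)/c_2$. This is a linear system for $(\zeta,g_3,g_4)$ whose coefficients converge exponentially as $x\to\pm\infty$. Up to the factor $s^2$, the characteristic polynomials of the limiting systems are
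\begin{equation*}
	\pi_\pm(\mu)=s^2\mu^3+\bigl(R^\pm s^2-2a_3^\pm s\bigr)\mu^2+k^2\mu+R^\pm k^2.
\end{equation*}
Since $\pi_+(0)>0$, the polynomial $\pi_+$ has a negative root. Hence \eqref{reduced} has a nontrivial solution that decays exponentially as $x\to+\infty$. At the other end,
\begin{equation*}
	-\pi_-(-\mu)=s^2\mu^3+\bigl(|R^-|s^2+2a_3^-s\bigr)\mu^2+k^2\mu+|R^-|k^2.
\end{equation*}
All the coefficients are positive, and $(|R^-|s^2+2a_3^-s)k^2>s^2|R^-|k^2$. By the Routh--Hurwitz criterion, all the roots of $\pi_-$ have positive real part. Thus every solution of \eqref{reduced} decays exponentially as $x\to-\infty$. The solution found above is therefore an eigenfunction, which proves (b).

4. {\it Range of the two cases.} Case (a) means $r_-^2<(1+s)/(1-s)$, and case (b) means the reverse strict inequality. By Subsection \ref{subsec:family}, $r_-<s/(1-s)$, and $r_-$ tends to this bound in the strong-shock limit $\Lambda\to1$. Since
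\begin{equation*}
	\frac{s^2}{(1-s)^2}>\frac{1+s}{1-s}\quad\Longleftrightarrow\quad s>\frac1{\sqrt2},
\end{equation*}
the last two assertions of the theorem follow.
\end{proof}

\end{document}
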